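\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{mathptmx}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On the indefinite Schr\"odinger-Poisson system:\\ a short existence proof without the Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Mosconi proved that the Schr\"odinger-Poisson system with a coercive indefinite potential has a nontrivial solution for a class of nonlinearities which includes the cubic one. We give a short proof of their theorem, based on one scaling inequality, the standard deformation lemma and Brouwer's theorem. It needs no auxiliary functional, no Pohozaev identity and no Morse theory. It also shows that their growth restriction on the potential can be dropped.
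\end{abstract}

\begin{keyword}
Schr\"odinger-Poisson system \sep indefinite potential \sep local linking \sep deformation lemma
\MSC 35J60 \sep 58E05
\end{keyword}

\end{frontmatter}

\section{Introduction}

In the mean field approximation, a condensate of charged bosons in a trap $V_{\rm ext}$ obeys a nonlinear Schr\"odinger equation, coupled with the Poisson equation for its own electrostatic potential $\phi$. A wave function $e^{-i\omega t}u(x)$ with $u:\R^3\to\R$ solves this problem when
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V\,u+\phi\,u=f(u)\\
-\Delta\phi=u^2
\end{cases}
\qquad\text{in }\R^3,
\end{equation}
where $V=V_{\rm ext}-\omega$. The Gross-Pitaevskii model with attractive short-range forces has $f(u)=u^3$. The operator $-\Delta+V$ is indefinite once $\omega$ exceeds the lowest energy level of the trap, and this is the situation of interest here.

Let $\phi_u\in\mathcal{D}^{1,2}(\R^3)$ solve the second equation and let $F(\xi)=\int_0^\xi f$. By the reduction of Benci and Fortunato \cite{BF}, each critical point $u$ of
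\[
J(u)=\frac12\int\left[|\nabla u|^2+V\,u^2\right]\dx+\frac14\int\phi_u\,u^2\dx-\int F(u)\dx
\]
gives a weak solution $(u,\phi_u)$ of \eqref{SP}.

We recall some earlier work, beginning with positive definite operators and $f(u)=|u|^{p-1}u$. The nonlocal term is quartic, so the usual proof that $(PS)$ sequences are bounded breaks down for $p<3$. For $V\equiv1$, Ruiz \cite{R} reached the whole range $p\in\left]2,5\right[$ by means of the dilations
\begin{equation}\label{ut}
u_t(x)=t^2\,u(tx).
\end{equation}
Ground states and non-constant potentials were then studied by Azzollini and Pomponio \cite{AP} and by Zhao and Zhao \cite{ZZ}.

In the indefinite case the nonlocal term also spoils the geometry of the linking theorem. Chen and Liu \cite{CL} noticed that a local linking at the origin survives, and solved \eqref{SP} for coercive $V$ when $f$ grows faster than a cubic. Liu and Wu \cite{LWu} treated bounded potentials in the same range of growth, and Huang \emph{et al.} \cite{HLMP} considered the opposite sign of the coupling. Cubic and subcubic nonlinearities in \eqref{SP} were reached by Liu and Mosconi \cite{LM}, whose hypotheses include the following.
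\begin{itemize}
\item[$(V_0)$] $V$ is continuous, $\inf V>-\infty$, and $\{V\le M\}$ has finite measure for each $M\in\R$.
\item[$(V_1)$] $V$ is of class $C^1$, and $2V(x)+\nabla V(x)\cdot x\ge0$ outside some ball.
\item[$(f_1)$] $f$ is continuous, and $|f(\xi)|\le C(|\xi|+|\xi|^p)$ on $\R$ for some $C>0$ and $p\in\left]1,5\right[$.
\item[$(f_2)$] For some $\mu>3$, one has $f(\xi)\xi\ge\mu F(\xi)>0$ whenever $\xi\ne0$.
\end{itemize}
Write $X_-$, $X_0$ and $X_+$ for the negative, null and positive spectral subspaces of $-\Delta+V$. Our purpose is to give a short proof of the next statement.

\begin{theorem}\label{main}
Let $(V_0)$, $(V_1)$, $(f_1)$ and $(f_2)$ be satisfied, together with one of the conditions
\begin{enumerate}
\item $\dim X_->0$ and $\dim X_0=0$;
\item $\dim X_0>0$ and $F(\xi)\ge c_0|\xi|^\nu$ for $|\xi|\le1$, where $c_0>0$ and $\nu<4$.
\end{enumerate}
Then \eqref{SP} has a solution $(u,\phi_u)$ with $J(u)\ne0$. In particular, $u\ne0$.
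\end{theorem}

This contains the main result of Liu and Mosconi \cite[Theorem 1.2]{LM}, which assumes in addition that
\begin{itemize}
\item[$(V_2)$] $|\nabla V(x)\cdot x|\le\kappa\,(V(x)+m)$ on $\R^3$, for suitable constants $\kappa,m>0$.
\end{itemize}
The potential $V(x)=e^{|x|^2}-\omega$, for instance, satisfies $(V_0)$ and $(V_1)$ but violates $(V_2)$.

The only previous proof we know of is the one in \cite{LM}. Following an idea of Jeanjean \cite{J}, it replaces $J$ by $s^2/2+J(u_{e^s})$, a functional of the pair $(s,u)$. One must show that this functional is of class $C^1$, identify its critical points through elliptic regularity and the Pohozaev identity, verify the $(PS)$ condition and the local linking in both variables, and compute the homology at infinity. Morse theory then gives a solution.

We work with $J$ itself. The point is that unbounded $(PS)$ sequences need not be excluded, because the gradient is only needed on a ball. Near a given level, we lower $J$ in two separate moves:
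\begin{itemize}
\item outside a large ball, by the explicit map $u\mapsto u_t$ with $t\ge1$;
\item on a ball, by the usual deformation lemma, since bounded $(PS)$ sequences are precompact.
\end{itemize}
The two maps are simply composed. We never differentiate $J$ along the dilations, and we never use $t<1$, which is why $(V_2)$ disappears. The solution is then found at one of two explicit minimax levels.

Several ingredients are borrowed. The dilations \eqref{ut} come from \cite{R}, and their use to contract the low sublevels of $J$ comes from \cite{LM}. The local linking is checked as in \cite{CL,LM}. The final argument adapts the classical scheme of local linking theory, see Brezis and Nirenberg \cite{BN} and Li and Willem \cite{LW}. Scalings have also entered deformation arguments before. Hirata and Tanaka \cite{HT} and Ikoma and Tanaka \cite{IT} construct deformations under a Palais-Smale-Pohozaev condition by passing through an augmented space, and Guida and Rolando \cite{GR} use scaling-type maps to produce bounded $(PS)$ sequences at minimax levels. Our contribution is the direct construction in Proposition \ref{deform} and the resulting proof. No result of \cite{LM} is used.

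Section 2 fixes the setting, states the two classical theorems we rely on, and studies $J$ on bounded sets. Section 3 deals with the dilations and ends with the proof of Theorem \ref{main}.

\section{The functional on bounded sets}

The hypotheses of Theorem \ref{main} are in force from now on, and $|\cdot|_q$ is the norm of $L^q(\R^3)$. By $(V_0)$ and $(V_1)$, both $V$ and $2V+\nabla V\cdot x$ are bounded from below. We can thus fix $m>0$ so large that
\begin{equation}\label{m}
\tilde V:=V+m\ge1,\qquad 2\tilde V+\nabla\tilde V\cdot x\ge0\qquad\text{on the whole of }\R^3.
\end{equation}
We work in the Hilbert space
\[
X=\left\{u\in H^1(\R^3):\|u\|<\infty\right\},\qquad \|u\|^2=\int\left[|\nabla u|^2+\tilde V\,u^2\right]\dx,
\]
with scalar product $(\cdot,\cdot)$, and set $B_\rho=\{u\in X:\|u\|\le\rho\}$ and $J^b=\{u\in X:J(u)\le b\}$. The following facts are standard.
\begin{itemize}
\item The space $X$ embeds in $L^6(\R^3)$, and by $(V_0)$ it embeds compactly in $L^q(\R^3)$ for $q\in\left[2,6\right[$, see \cite{BW}. Hence $-\Delta+V$ has discrete spectrum and $X=X_-\oplus X_0\oplus X_+$ orthogonally. The space $Y:=X_-\oplus X_0$ has finite dimension $k$, and $k\ge1$ in both cases of the theorem. For some $\lambda>0$,
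\begin{equation}\label{Q}
\pm Q(u)\ge\lambda\|u\|^2\quad\text{on }X_\pm,\qquad\text{where }Q(u)=\frac12\int\left[|\nabla u|^2+V\,u^2\right]\dx.
\end{equation}
Moreover, $Q\le0$ on $Y$.
\item The inequalities of H\"older and Sobolev give
\begin{equation}\label{phi}
|\phi_u|_6\le C\|u\|^2,\qquad 0\le\int\phi_u\,u^2\dx\le C\|u\|^4.
\end{equation}
Under $(f_1)$, the functional $J$ is of class $C^1$ on $X$ and bounded on bounded sets, see \emph{e.g.}\ \cite{CT}.
\item By $(f_2)$, the function $\tau\mapsto\tau^{-\mu}F(\tau\xi)$ is non-decreasing for $\tau>0$, so that
\begin{equation}\label{AR}
F(\tau\xi)\ge\tau^\mu F(\xi)\qquad\text{for }\tau\ge1,\ \xi\in\R.
\end{equation}
It follows that $F(\xi)/\xi^2\to+\infty$ as $|\xi|\to\infty$ and, using also $(f_1)$, that $0\le F(\xi)\le C(|\xi|^3+|\xi|^6)$.
\end{itemize}

A \emph{descent} will mean a continuous map $h:[0,1]\times X\to X$ such that $h(0,u)=u$ and $J(h(s,u))\le J(u)$ for all $s$ and $u$. Our first tool is the quantitative deformation lemma \cite[Lemma 2.3]{W}, taken with $S=B_L$ and $\delta=1$. It holds for any $C^1$ functional.

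\begin{theorem}\label{Willem}
Let $c\in\R$ and $\eps,L>0$. Suppose that $\|DJ(u)\|\ge8\eps$ for all $u\in B_{L+2}$ with $|J(u)-c|\le2\eps$. Then there is a descent $\eta$ which fixes every point of $\{J<c-2\eps\}$ and satisfies $\eta(1,J^{c+\eps}\cap B_L)\subseteq J^{c-\eps}$.
\end{theorem}

The second is the Poincar\'e-Miranda form of Brouwer's theorem \cite{M}.

\begin{theorem}\label{Miranda}
Let $\Psi:\prod_{i=1}^n[a_i,b_i]\to\R^n$ be continuous. If, for each $i$, we have $\Psi_i\le0$ on the face $\{y_i=a_i\}$ and $\Psi_i\ge0$ on the face $\{y_i=b_i\}$, then $\Psi$ has a zero.
\end{theorem}

The next two lemmas are known, and we include their proofs for completeness.

\begin{lemma}\label{bps}
A bounded sequence $\{u_n\}\subseteq X$ with $DJ(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Along a subsequence, $w_n:=u_n-u\rightharpoonup0$ for some $u\in X$, and so $w_n\to0$ in $L^q(\R^3)$ for $q\in\left[2,6\right[$. We have
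\[
\|w_n\|^2=\langle DJ(u_n),w_n\rangle-(u,w_n)+\int\left[m\,u_n-\phi_{u_n}u_n+f(u_n)\right]w_n\dx.
\]
The first two terms tend to $0$. By \eqref{phi}, $(f_1)$ and H\"older's inequality, the integral is at most $C(|w_n|_2+|w_n|_{12/5}+|w_n|_{p+1})$, which tends to $0$ as well.
\end{proof}

\begin{lemma}\label{link}
There exist $r,\alpha>0$ such that
\[
J(u)\ge\alpha\|u\|^2\quad\text{for }u\in X_+\cap B_r,\qquad J(u)<0\quad\text{for }u\in Y\cap B_r,\ u\ne0.
\]
\end{lemma}

\begin{proof}
By \eqref{phi} and the bounds on $F$, we have $J(u)=Q(u)+O(\|u\|^3)$ as $u\to0$. In view of \eqref{Q}, this proves the first assertion, and also the second one in case (1).

In case (2) we may increase $\nu$ so that $\nu\in\left[3,4\right[$. By \eqref{AR}, $F(\xi)\ge c_0\min\{|\xi|,1\}^\nu$ for all $\xi$. Hence, for $w$ in the unit sphere of $Y$ and $s\in\left]0,1\right]$,
\[
J(sw)\le Cs^4-c_0\,s^\nu\int\min\{|w|,1\}^\nu\dx.
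\]
The integral has a positive minimum on that compact sphere, and $\nu<4$ gives the conclusion.
\end{proof}

\section{The functional at infinity}

We split the functional as
\[
J(u)=A(u)-\frac m2|u|_2^2-I(u),\qquad A(u)=\frac12\|u\|^2+\frac14\int\phi_u\,u^2\dx,\qquad I(u)=\int F(u)\dx.
\]
The effect of the dilations \eqref{ut} will be measured by
\[
G(u)=2(\mu-3)\,I(u)-m\,|u|_2^2.
\]

\begin{lemma}\label{scal}
The map $(t,u)\mapsto u_t$ is continuous from $\left[1,+\infty\right[\times X$ to $X$. For $t\ge1$ and $u\in X$ we have $\|u_t\|^2\le t^3\|u\|^2$ and
\begin{equation}\label{key}
J(u_t)\le t^3A(u)-\frac m2\,t\,|u|_2^2-t^{2\mu-3}I(u)\le t^3\left[J(u)-G(u)\log t\right].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{m}, the function $\tau\mapsto\tau^2\tilde V(\tau x)$ is non-decreasing for $\tau>0$. Thus $\tilde V(x/t)\le t^2\tilde V(x)$, and
\[
\|u_t\|^2=t^3\int|\nabla u|^2\dx+t\int\tilde V(x/t)\,u^2\dx\le t^3\|u\|^2.
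\]
Since $\phi_{u_t}(x)=t^2\phi_u(tx)$, a change of variables and \eqref{AR} give
\[
\int\phi_{u_t}u_t^2\dx=t^3\int\phi_u\,u^2\dx,\qquad |u_t|_2^2=t\,|u|_2^2,\qquad I(u_t)=t^{-3}I(t^2u)\ge t^{2\mu-3}I(u).
\]
This proves the first inequality in \eqref{key}. The middle term of \eqref{key} equals
\[
t^3\left[J(u)+\frac m2\left(1-t^{-2}\right)|u|_2^2-\left(t^{2\mu-6}-1\right)I(u)\right],
\]
so the second inequality follows from $t^\beta\ge1+\beta\log t$, used with $\beta=-2$ and $\beta=2\mu-6$.

If $v\in X$ has compact support, then all the $v_t$ with $t\ge1$ are supported in one ball, on which $\tilde V$ is bounded. The curve $t\mapsto v_t$, being continuous in $H^1(\R^3)$, is therefore continuous in $X$. Such functions $v$ are dense in $X$ by a cut-off argument, and $\|u_t-v_t\|\le t^{3/2}\|u-v\|$ for all $u,v\in X$. Joint continuity follows.
\end{proof}

\begin{lemma}\label{G}
For each $b\in\R$, we have $G(u)\to+\infty$ as $\|u\|\to\infty$ with $u\in J^b$.
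\end{lemma}

\begin{proof}
Put $E=\|u\|^2+I(u)$. Given $\delta>0$, choose $C_\delta$ such that $\xi^2\le\delta F(\xi)+C_\delta$ on $\R$. Using this where $\tilde V\le1/\delta$, and $u^2\le\delta\,\tilde Vu^2$ elsewhere, we get
\[
|u|_2^2\le\delta E+C_\delta\,|\{\tilde V\le1/\delta\}|.
\]
By $(V_0)$, this shows that $|u|_2^2=o(E)$ as $\|u\|\to\infty$. For $u\in J^b$ we have $\|u\|^2\le2b+m|u|_2^2+2I(u)$, hence $E\le3I(u)+o(E)$. Therefore $G(u)\ge\frac23(\mu-3)E-o(E)\to+\infty$.
\end{proof}

These two lemmas let us remove the ball from the conclusion of Theorem \ref{Willem}.

\begin{proposition}\label{deform}
Suppose that $c$ is not a critical value of $J$. For every small enough $\eps>0$, there is a descent $h$ which fixes every point of $\{J<c-2\eps\}$ and satisfies $h(1,J^{c+\eps})\subseteq J^{c-\eps}$.
\end{proposition}

\begin{proof}
By Lemma \ref{G}, there is $\rho>0$ such that $G\ge14(|c|+1)+2$ on the set
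\[
U=\{u\in X:\|u\|\ge\rho,\ |J(u)-c|\le1\}.
\]
For $t\in[1,2]$ we have $t^3-1\le7(t-1)$ and $t^3\log t\ge(t-1)/2$. Thus \eqref{key} yields
\begin{equation}\label{drop}
J(u_t)\le J(u)-(t-1)\qquad\text{for }u\in U,\ t\in[1,2].
\end{equation}
Set $L=3(\rho+1)$. By Lemma \ref{bps}, the hypothesis of Theorem \ref{Willem} holds for every small enough $\eps\in\left]0,1/2\right]$. Let $\eta$ be the resulting descent. Choose a continuous $\chi:X\to[0,1]$ such that
\[
\chi(u)=
\begin{cases}
1&\text{if $\|u\|\ge\rho+1$ and $|J(u)-c|\le\eps$},\\
0&\text{if $\|u\|\le\rho$ or $|J(u)-c|\ge2\eps$},
\end{cases}
\]
and define
\[
h(s,u)=\eta\left(s,u_{1+s\chi(u)}\right).
\]
Since $\chi$ vanishes outside $U$, \eqref{drop} shows that $h$ is a descent. It clearly fixes the points of $\{J<c-2\eps\}$.

It remains to prove that $h(1,u)\in J^{c-\eps}$ when $|J(u)-c|\le\eps$. Let $v=u_{1+\chi(u)}$. If $\|u\|\ge\rho+1$, then already $J(v)\le c+\eps-1\le c-\eps$ by \eqref{drop}. Otherwise $\|v\|\le2^{3/2}(\rho+1)\le L$ and $J(v)\le c+\eps$, so that $\eta(1,v)\in J^{c-\eps}$.
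\end{proof}

Fix an orthonormal basis $e_1,\dots,e_k$ of $Y$ and, with $r$ as in Lemma \ref{link}, let
\[
K=\Big\{\sum_{i=1}^ky_i\,e_i:|y_i|\le r/\sqrt k\ \text{ for all }i\Big\},\qquad N=\{u\in X:J(u)<0\}.
\]
The cube $K$ is contained in $Y\cap B_r$. Hence $J\le0$ on $K$, and the boundary $\partial K$ of $K$ in $Y$ lies in $N$.

\begin{lemma}\label{fill}
If $J$ has no negative critical value, there is a continuous map $g:K\to N$ such that $g(y)=y$ on $\partial K$.
\end{lemma}

\begin{proof}
Since $K$ is a cone over $\partial K$, it suffices to show that the inclusion $\partial K\to N$ is homotopic in $N$ to a constant. Let $\Gamma_-$ be the homotopy class of this inclusion, and set
\[
c_-=\inf_{\gamma\in\Gamma_-}\max_{\partial K}J\circ\gamma<0.
\]
If $\gamma\in\Gamma_-$ and $h$ is a descent, then $h(1,\gamma(\cdot))\in\Gamma_-$. By Proposition \ref{deform}, a finite $c_-$ would thus be a critical value. Hence $c_-=-\infty$.

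As $J$ is bounded on bounded sets, Lemma \ref{G} provides $a<0$ such that $G\ge0$ on $J^a$. Pick $\gamma\in\Gamma_-$ with values in $J^a$. By \eqref{key}, the maps $\gamma_t:y\mapsto(\gamma(y))_t$ take values in $N$ for all $t\ge1$, so they all belong to $\Gamma_-$.

Fix $e\in X_+\setminus\{0\}$. Neither $N$ nor the segments from $\partial K$ to $e$ contain $0$, so there is a homotopy $H$ in $X\setminus\{0\}$ from $\gamma$ to the constant $e$. On the compact image of $H$, the functional $A$ is bounded and $I$ has a positive minimum. Since $2\mu-3>3$, the first inequality in \eqref{key} gives $T\ge1$ such that $J(u_T)<0$ for all $u$ in this image. Then $(H(\cdot,\cdot))_T$ is a homotopy in $N$ from $\gamma_T\in\Gamma_-$ to the constant $e_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $J$ has a negative critical value, we are done. Otherwise take $g$ from Lemma \ref{fill}, and on the box $Z=K\times[0,1]$ define
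\[
\gamma_0(y,s)=(1-s)\,y+s\,g(y).
\]
Then $\gamma_0(y,s)=y$ if $s=0$ or $y\in\partial K$, while $\gamma_0(y,1)=g(y)$. In particular $J\circ\gamma_0\le0$ on $\partial Z$. Set
\[
\Gamma_+=\{\gamma\in C(Z,X):\gamma=\gamma_0\text{ on }\partial Z\},\qquad c_+=\inf_{\gamma\in\Gamma_+}\max_ZJ\circ\gamma<+\infty.
\]

We claim that $c_+>0$. Since $0\notin g(K)$, there is $d\in\left]0,r\right]$ such that $\|g\|\ge d$ on $K$. Given $\gamma\in\Gamma_+$, define $\Psi:Z\to\R^{k+1}$ by
\[
\Psi_i(y,s)=(\gamma(y,s),e_i)\quad\text{for }i\le k,\qquad\Psi_{k+1}(y,s)=\|\gamma(y,s)\|-(1-s)\,r-s\,d.
\]
On the faces $y_i=\pm r/\sqrt k$ we have $\Psi_i=y_i$, and on the remaining two
\[
\Psi_{k+1}(y,0)=\|y\|-r\le0,\qquad\Psi_{k+1}(y,1)=\|g(y)\|-d\ge0.
\]
By Theorem \ref{Miranda}, $\Psi$ has a zero. So $\gamma(Z)$ contains a point $u\in X_+$ with $d\le\|u\|\le r$, and Lemma \ref{link} gives $J(u)\ge\alpha d^2$. Thus $c_+\ge\alpha d^2>0$.

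Suppose that $c_+$ is not a critical value. Apply Proposition \ref{deform} with $c=c_+$ and $2\eps<c_+$, and choose $\gamma\in\Gamma_+$ with values in $J^{c_++\eps}$. The descent $h$ fixes the points of $J^0$, so $h(1,\gamma(\cdot))$ belongs to $\Gamma_+$. Its values lie in $J^{c_+-\eps}$, contrary to the definition of $c_+$. Hence $c_+$ is a positive critical value of $J$.
\end{proof}

\begin{remark}
The argument locates the energy of a solution. Either $c_-$ is finite, and then it is a negative critical value, or $c_-=-\infty$, and then $c_+$ is defined and is a positive critical value.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A. Azzollini, A. Pomponio, Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations, J. Math. Anal. Appl. 345 (2008) 90--108.

\bibitem{BW} T. Bartsch, Z.-Q. Wang, Existence and multiplicity results for some superlinear elliptic problems on $\R^N$, Comm. Partial Differential Equations 20 (1995) 1725--1741.

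\bibitem{BF} V. Benci, D. Fortunato, An eigenvalue problem for the Schr\"odinger-Maxwell equations, Topol. Methods Nonlinear Anal. 11 (1998) 283--293.

\bibitem{BN} H. Brezis, L. Nirenberg, Remarks on finding critical points, Comm. Pure Appl. Math. 44 (1991) 939--963.

\bibitem{CL} H. Chen, S. Liu, Standing waves with large frequency for 4-superlinear Schr\"odinger-Poisson systems, Ann. Mat. Pura Appl. (4) 194 (2015) 43--53.

\bibitem{CT} S.-J. Chen, C.-L. Tang, High energy solutions for the superlinear Schr\"odinger-Maxwell equations, Nonlinear Anal. 71 (2009) 4927--4934.

\bibitem{GR} M. Guida, S. Rolando, Some abstract results on the existence of bounded Palais-Smale sequences, arXiv:1410.4851.

\bibitem{HT} J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches, Adv. Nonlinear Stud. 19 (2019) 263--290; arXiv:1803.05139.

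\bibitem{HLMP} C. Huang, S. Liang, L. Ma, P. Pucci, Remarks on the parametric Schr\"odinger-Poisson system, arXiv:2508.12732.

\bibitem{IT} N. Ikoma, K. Tanaka, A note on deformation argument for $L^2$ constraint problem, arXiv:1902.02028.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997) 1633--1659.

\bibitem{LW} S. Li, M. Willem, Applications of local linking to critical point theory, J. Math. Anal. Appl. 189 (1995) 6--32.

\bibitem{LM} S. Liu, S. Mosconi, On the Schr\"odinger-Poisson system with indefinite potential and $3$-sublinear nonlinearity, J. Differential Equations 269 (2020) 689--712; arXiv:1905.11120.

\bibitem{LWu} S. Liu, Y. Wu, Standing waves for 4-superlinear Schr\"odinger-Poisson systems with indefinite potentials, Bull. Lond. Math. Soc. 49 (2017) 226--234.

\bibitem{M} C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un. Mat. Ital. (2) 3 (1940) 5--7.

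\bibitem{R} D. Ruiz, The Schr\"odinger-Poisson equation under the effect of a nonlinear local term, J. Funct. Anal. 237 (2006) 655--674.

\bibitem{W} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\bibitem{ZZ} L. Zhao, F. Zhao, On the existence of solutions for the Schr\"odinger-Poisson equations, J. Math. Anal. Appl. 346 (2008) 155--169.

\end{thebibliography}

\end{document}
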